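# Quantification of Kac–Moody algebras at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharchenko showed that the quantum enveloping algebra defined by the Serre relations of a classical series has a PBW basis of the classical size, and that its skew primitive elements reduce to constants, generators and powers of generators. We determine how far this extends among symmetrizable Kac–Moody algebras, over an arbitrary field. Apart from finitely many small orders of the parameter $q$, each of the two properties holds if and only if $q$ is not a root of unity or the Cartan matrix is of finite type. In the remaining case, over $\mathbb C$, the flat De Concini–Kac algebra is not finitely presented, and the Nichols algebra has infinite combinatorial rank.

## 1. Introduction

The quantum enveloping algebras of Drinfeld [8] and Jimbo [13] are given by generators and Serre relations, and this presentation makes sense for every value of the parameter $q$. Kharchenko [18] studied it by combinatorial means. His Theorems $A_n$–$D_n$ concern the nilpotent Lie algebras $\mathfrak g$ of the classical series, with a few small orders of $q$ excluded. They show that the quantification $U_P(\mathfrak g)$ has PBW-generators corresponding to a basis of $\mathfrak g$. They also show that its skew primitive elements are spanned by constants, generators and certain powers of generators. He asked for which other Kac–Moody algebras these properties persist, and whether a character Hopf algebra can have infinite combinatorial rank.

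Positive answers to the first question are known in two situations. For finite type at roots of unity, in characteristic zero, see De Concini and Kac [6], Andruskiewitsch and Schneider [2], and Angiono [3]. For an arbitrary symmetrizable matrix and $q$ not a root of unity, see Tanisaki [26]. We know of no proof in either direction for the remaining case, that of infinite type at a root of unity. For affine matrices it is stated without proof in [4, Remark 1.9] that the Serre relations still define the flat specialisation. We prove that they do not, and that both of Kharchenko's properties fail in every infinite type.

In the second section we fix notation and give an example that can be checked by hand.

In the third section we prove that Lusztig's divided power algebra has no homology of order at most three in antidominant degrees. The tool is Kashiwara's theory of Demazure crystals.

In the fourth section we recall the Frobenius quotient at a root of unity. In the fifth we combine it with the vanishing theorem. The outcome is that invariant bilinear forms on a nilpotent Kac–Moody algebra produce new defining relations of the De Concini–Kac algebra.

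The sixth section contains the main result, Theorem 6.1. Its second and third statements are new. The first extends the dimension and skew primitivity assertions of Theorems $A_n$–$D_n$, for $p_{11}\ne1$, to all finite types, over any field. It largely overlaps the work cited above, and we give a short uniform proof. We do not reproduce the explicit lists of super-letters and relations in [18].

In the seventh section we answer the question on combinatorial rank. The last section gives consequences for hard super-letters and some open questions.

## 2. Quantum enveloping algebras and integral forms

Let $A=(a_{ij})$ be an indecomposable generalised Cartan matrix of size $n\ge2$, symmetrised by coprime positive integers $d_i$. On $Q=\bigoplus\mathbb Z\alpha_i$ put $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $\langle\beta,i\rangle=(\beta,\alpha_i)/d_i$. Let $\mathfrak g$ be the complex Lie algebra with generators $e_i$ and relations $(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0$. It is the positive part of the Kac–Moody algebra of $A$ [9].

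We call a non-zero $\beta\in Q_+$ *mixed* if it is not a multiple of a simple root, and *antidominant* if $\langle\beta,i\rangle\le0$ for all $i$. An antidominant degree is mixed, satisfies $(\beta,\beta)\le0$, and is not the degree of a Serre relation. In finite type there are no antidominant degrees.

Let $\mathbf k$ be a field and $q\in\mathbf k^\times$. Put $q_i=q^{d_i}$, and let $N_i\le\infty$ be the order of $q_i$. We consider quantification matrices $P$ with $p_{ii}=q_i^{-1}$ and $p_{ij}p_{ji}=q_i^{-a_{ij}}$. The bicharacter $\chi(\alpha_i,\alpha_j)=p_{ji}^{-1}$ then satisfies
$$\chi(\alpha_i,\alpha_i)=q_i,\qquad \chi(\beta,\beta')\chi(\beta',\beta)=q^{(\beta,\beta')}.\tag{1}$$

The free algebra $T=\mathbf k\langle x_1,\dots,x_n\rangle$ is a $Q$-graded braided Hopf algebra with primitive generators. Its tensor square is multiplied by the rule $(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd$. Put $(\operatorname{ad}x_i)y=x_iy-\chi(\alpha_i,|y|)yx_i$. The Serre elements $s_{ij}=(\operatorname{ad}x_i)^{1-a_{ij}}x_j$ are primitive, and
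$$S=T/(s_{ij}:i\ne j)$$
is the braided enveloping algebra $U_P^b(\mathfrak g)$ of [18]. The skew primitive elements of $U_P(\mathfrak g)=S*G$ are spanned by the constants $1-g$ and the homogeneous primitive elements of $S$.

Different solutions of (1) give algebras that differ by a cocycle twist [1]. A twist only rescales products of homogeneous elements. Neither a twist nor an extension of $\mathbf k$ affects dimensions, primitive elements, homology or combinatorial rank. We may therefore assume $q=v^2$ and use either of two normalisations:

- the *symmetric* one, $\chi(\alpha_i,\alpha_j)=v^{d_ia_{ij}}$;
- the *triangular* one, $\chi(\alpha_i,\alpha_j)=q_i^{a_{ij}}$ and $\chi(\alpha_j,\alpha_i)=1$ for $i<j$.

Let $v$ be an indeterminate for the moment. The algebra $T$ has a bilinear form determined by $\langle1,1\rangle=1$, $\langle x_i,x_j\rangle=\delta_{ij}$ and
$$\langle zz',y\rangle=\sum\langle z,y_{(2)}\rangle\langle z',y_{(1)}\rangle,\qquad
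\langle z,yy'\rangle=\sum\langle z_{(2)},y\rangle\langle z_{(1)},y'\rangle .$$
The quotient by its radical is Lusztig's algebra $\mathbf f$. It satisfies the Serre relations, and $\dim\mathbf f_\beta=\dim U(\mathfrak g)_\beta$ [23, 33.1.3].

Divided powers are taken with respect to $(m)_{q_i}=1+q_i+\dots+q_i^{m-1}$. Thus $\Delta x_i^{(m)}=\sum x_i^{(r)}\otimes x_i^{(m-r)}$. Writing $p=\chi(\alpha_i,|y|)$, we have by induction
$$(\operatorname{ad}x_i)^{(m)}y=\sum_r(-p)^rq_i^{r(r-1)/2}\,x_i^{(m-r)}y\,x_i^{(r)},\tag2$$
$$x_i^{(m)}y=\sum_rp^{m-r}\big((\operatorname{ad}x_i)^{(r)}y\big)\,x_i^{(m-r)}.\tag3$$

The divided powers generate a $\mathbb Z[v^{\pm1}]$-form of $\mathbf f$, which is free on the canonical basis $B$. We write $L$ for its specialisation to $\mathbf k$, and $L_i\subset L$ for the span of the $x_i^{(m)}$. The form specialises to a pairing $S\times L\to\mathbf k$ with $\langle x_i^m,x_i^{(m)}\rangle=1$. We shall use that a connected graded braided Hopf algebra is free, on either side, over a graded Hopf subalgebra (the argument of [24, §4]).

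**Lemma 2.1.** *We have $\dim S_\beta\ge\dim U(\mathfrak g)_\beta$ for all $\beta$. If some inequality is strict, then $S$ has a non-zero primitive element of mixed degree.*

*Proof.* The space $S_\beta$ is a specialisation of a finitely generated $\mathbb Z[v^{\pm1}]$-module of rank at least $\dim\mathbf f_\beta$. This gives the inequality. If it is strict, the pairing $S\times L\to\mathbf k$ has a non-zero left radical. This radical is a graded coideal, so its elements of least height are primitive. It contains no power of a generator. $\square$

**Example 1.** Let $a_{12}=a_{21}=-2$ and let $q$ have order $3$. In the triangular normalisation the Serre relations say exactly that $x_1^3$ and $x_2^3$ are central. So $S$ is a free $\mathbf k[x_1^3,x_2^3]$-module on the words containing neither cube. There are $14$ such words of degree $\gamma=3\alpha_1+3\alpha_2$. Together with $x_1^3x_2^3$ they give $\dim S_\gamma=15$. On the other hand, the denominator identity gives $\dim U(\mathfrak g)_\gamma=20-3-3=14$.

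## 3. Canonical bases and syzygies

In this section $\mathbf k$ and $q$ are arbitrary, and the normalisation is symmetric.

**Theorem 3.1.** *If $\gamma$ is antidominant, then $\operatorname{Tor}^L_p(\mathbf k,\mathbf k)_\gamma=0$ for $p\le3$.*

For Lie algebras in characteristic zero the vanishing in all orders follows from [10]; see also [22]. The Casimir argument of [10] is not available at roots of unity. We use instead the following known properties of $B$.

**1c** ([15], [23, Ch. 14]). The right ideal $\sum_{r\ge m}x_i^{(r)}L$ is spanned by the $b\in B$ with $\varepsilon_i(b)\ge m$. The left ideal $\sum_{r\ge m}Lx_i^{(r)}$ is spanned by those with $\varepsilon_i^*(b)\ge m$. If $b\ne1$, then some $\varepsilon_i(b)$ and some $\varepsilon_j^*(b)$ are positive.

**2c** ([15]). Let $\lambda=(\lambda_i)$ be a dominant weight. The module $V(\lambda)=L/\sum_{i,\,r>\lambda_i}Lx_i^{(r)}$ has the basis $B(\lambda)=\{b:\varepsilon_i^*(b)\le\lambda_i\text{ for all }i\}$. Degree $\beta$ corresponds to weight $\lambda-\beta$. The crystal $B(\lambda)$ has a single highest element $v_\lambda$. The $i$-strings longer than a given length span an $L_i$-submodule. If $b$ is the top of an $i$-string, then $x_i^{(r)}b\equiv\tilde f_i^{\,r}b$ modulo longer strings.

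**3c** ([17, §8.2]). Let $v_{w\lambda}$ be the extremal vector, where $w$ is in the Weyl group. The map $b\mapsto bv_{w\lambda}$ sends $B$ into $B(\lambda)\cup\{0\}$, and it is injective on the elements not sent to zero. Hence $V^w=Lv_{w\lambda}$ has a basis $B^w\subset B(\lambda)$, and the annihilator of $v_{w\lambda}$ is spanned by a subset of $B$.

**4c** ([16, §4]). The set $B^w\cup\{0\}$ is stable under all $\tilde f_i$, and $B^{w'}\subset B^w$ if $w\le w'$ in the Bruhat order. An $i$-string meets $B^w$ in the empty set, in the whole string, or in its lowest element. If $s_iw>w$, then $B^w$ is the union of the $i$-strings that meet $B^{s_iw}$.

We call a submodule of $V(\lambda)$ a *string submodule* if it is spanned by a subset of $B(\lambda)$ that meets every string in one of the three ways listed in 4c. Any intersection of modules $V^w$ is a string submodule.

**Lemma 3.2.** *Let $\mu\ne\lambda$ be a dominant weight. Then $\operatorname{Tor}_0^L(\mathbf k,M)_\mu=0$ for every string submodule $M$, and $\operatorname{Tor}_1^L(\mathbf k,V^w)_\mu=0$ for every $w$.*

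*Proof.* Let $b\in M$ be a basis element of weight $\mu$ with $\varepsilon_i(b)>0$. It is not lowest in its $i$-string, since $\langle\mu,i\rangle\ge0$. Hence the whole string lies in $M$. By 2c, $b$ belongs to $(L_i)_+M$ modulo basis elements of $M$ with the same weight and larger $\varepsilon_i$. Downward induction gives $b\in(L_i)_+M$. Every basis element of weight $\mu$ has some $\varepsilon_i>0$, so the first assertion follows.

Next, filter $M$ by the length of $i$-strings. The quotients are direct sums of $L_i$-modules of two kinds. One is $L_i/\sum_{r>m}\mathbf kx_i^{(r)}$, with generator of $i$-weight $m\ge0$. The other is the one-dimensional module of $i$-weight $-m\le0$. For both kinds, $\operatorname{Tor}_1^{L_i}$ has only $i$-weights $\le-m-2$. Therefore $\operatorname{Tor}_1^{L_i}(\mathbf k,M)_\mu=0$.

Take $M=V^w=L/\mathcal N$, and give $1\in L$ the weight $w\lambda$. The vanishing just proved says that $\mathcal N\cap(L_i)_+L=(L_i)_+\mathcal N$ in weight $\mu$. By 3c and 1c, $\mathcal N$ is the sum of the spaces $\mathcal N\cap(L_i)_+L$. So $\mathcal N/L_+\mathcal N=\operatorname{Tor}_1^L(\mathbf k,V^w)$ vanishes in weight $\mu$. $\square$

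**Lemma 3.3.** *If $i\ne j$ and $\lambda_i,\lambda_j>0$, then $V^{s_i}\cap V^{s_j}=V^{s_is_j}+V^{s_js_i}$.*

*Proof.* The inclusion $\supset$ is in 4c. For the converse take $b\in B^{s_i}\cap B^{s_j}$, and use induction on its height. Since $b\ne v_\lambda$, there is an $l$ with $\tilde e_lb\ne0$. If $\tilde e_lb$ is in the intersection, we apply the inductive hypothesis and stability under $\tilde f_l$.

Otherwise we may suppose $\tilde e_lb\notin B^{s_i}$. Then $l=i$, because $B^{s_i}$ is a union of $l$-strings for $l\ne i$. Moreover $b$ is lowest in its $i$-string. As $b\in B^{s_j}$, this string meets $B^{s_is_j}$. Hence its lowest element $b$ lies in $B^{s_is_j}$. $\square$

*Proof of Theorem 3.1.* For $\Theta\subset\{1,\dots,n\}$ let $M_\Theta$ be the left ideal spanned by the $b$ with $\varepsilon_j^*(b)>0$ for all $j\in\Theta$. The complex of inclusions with alternating signs
$$\cdots\to\bigoplus_{|\Theta|=2}M_\Theta\to\bigoplus_{|\Theta|=1}M_\Theta\to L\to\mathbf k\to0$$
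is exact, since each $b\ne1$ contributes the augmented chain complex of a non-empty simplex. It thus suffices to prove that $\operatorname{Tor}_p^L(\mathbf k,M_\Theta)_\gamma=0$ when $p+|\Theta|\le3$.

This is clear for $M_\emptyset=L$. The module $M_{\{i\}}=L\otimes_{L_i}(L_i)_+$ has homology only in degrees that are multiples of $\alpha_i$.

Let $|\Theta|\ge2$. Filter $M_\Theta$ by the value of $\sum_{j\in\Theta}\varepsilon_j^*$. By 1c the quotients are direct sums of modules with bases $\{b:\varepsilon_j^*(b)=\lambda_j\text{ for }j\in\Theta\}$, where all $\lambda_j>0$. Choose the coordinates $\lambda_j$, $j\notin\Theta$, larger than the height of $\gamma$. In degrees $\le\gamma$ such a module then coincides with
$$M=\bigcap_{j\in\Theta}V^{s_j}\subset V(\lambda).$$

The weight $\mu=\lambda-\gamma$ is dominant, so $\operatorname{Tor}_0^L(\mathbf k,M)_\mu=0$ by Lemma 3.2. If $\Theta=\{i,j\}$, Lemma 3.3 gives an exact sequence
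$$0\to V^{s_is_j}\cap V^{s_js_i}\to V^{s_is_j}\oplus V^{s_js_i}\to M\to0 .$$
In weight $\mu$, Lemma 3.2 kills $\operatorname{Tor}_1$ of the middle term and $\operatorname{Tor}_0$ of the left term. Hence $\operatorname{Tor}_1^L(\mathbf k,M)_\mu=0$. $\square$

## 4. The Frobenius quotient

In Sections 4 and 5 we take $\mathbf k=\mathbb C$ and use the triangular normalisation. The parameter $q=\xi^2$ is a root of unity satisfying
$$N_i>-a_{ij}\quad\text{for all }i\ne j.\tag4$$
In particular $N_i\ge2$.

The constructions of this section are due to Lusztig [23, Ch. 35] and De Concini, Kac and Procesi [7]. We include proofs because we allow every graph and every parity of the order.

Let $R$ be the localisation of $\mathbb C[v]$ at $t=v-\xi$. Let $\mathcal D\subset\mathcal L$ be the $R$-subalgebras of $\mathbf f\otimes\mathbb C(v)$ generated by the $x_i$ and by all $x_i^{(m)}$, respectively. Then $L=\mathcal L/t\mathcal L$. The *flat De Concini–Kac algebra* is $D=\mathcal D/t\mathcal D$. It is a quotient of $S$, and $\dim D_\beta=\dim U(\mathfrak g)_\beta$. Let $u$ be the image of $D$ in $L$.

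Put $X_i=x_i^{(N_i)}$ and $y_i=tX_i$. The element $y_i$ is a unit multiple of $x_i^{N_i}$, so it lies in $\mathcal D$. The elements $x_i$ and $X_i$ generate $\mathcal L$.

Put $\alpha_i^*=N_i\alpha_i$ and $Q^*=\bigoplus\mathbb Z\alpha_i^*$. Since $q_i^{a_{ij}}=q_j^{a_{ji}}$, we have $\chi(\beta,\beta')\equiv1\pmod t$ whenever one of the arguments lies in $Q^*$. For the same reason the numbers $a^*_{ij}=a_{ij}N_j/N_i$ are integers. They form the Cartan matrix $A^*$ of the system $\{\alpha_i^*\}$. It is of finite type exactly when $A$ is, and antidominance in $Q^*$ means the same for both matrices.

Let $\mathfrak m=\tilde{\mathfrak m}/\mathfrak r$ be the positive part of the Kac–Moody algebra of $A^*$, where $\tilde{\mathfrak m}$ is the free Lie algebra on generators $e_i$ of degree $\alpha_i^*$. By [9] the ideal $\mathfrak r$ is generated by the Serre elements. A homogeneous $a$ of length at least two belongs to $\mathfrak r$ if and only if all $[f_j,a]$ do, where the $f_j$ are the opposite Chevalley generators.

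From now on square brackets denote ordinary commutators.

**Lemma 4.1.** *The derivation $\partial_i=[X_i,\cdot\,]$ preserves $\mathcal D$.*

*Proof.* Clearly $\partial_ix_i=0$. For $j\ne i$ apply (3) with $m=N_i$ and $y=x_j$. The term with $r=N_i$ vanishes by (4), and the terms with $0<r<N_i$ lie in $\mathcal D$. The term with $r=0$ differs from $x_jX_i$ by an element of $Rx_jy_i$. $\square$

Thus $\partial_i$ acts on $D$ and on $u$, and $\mathcal J=u_+L=Lu_+$ is a Hopf ideal of $L$.

For $a\in\tilde{\mathfrak m}$ let $\hat a\in\mathcal L$ be its value at $e_i=X_i$. Lemma 4.1 gives $t\hat a\in\mathcal D$. Let $z(a)$ be the class of $t\hat a$ in $D$. Then $z([e_i,a])=\partial_iz(a)$, and $z(a)$ maps to zero in $u$.

**Lemma 4.2.** *The map $e_i\mapsto X_i$ induces an isomorphism $U(\mathfrak m)\cong L/\mathcal J$. Both kernels of the form $\Phi(a,b)=\langle z(a),\hat b\rangle$ on $\tilde{\mathfrak m}$ are equal to $\mathfrak r$.*

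*Proof.* The Serre relation and the $q$-Leibniz rule give $(\operatorname{ad}x_i)^{(m)}X_j=0$ for $m>-a_{ij}N_j$. Take $m=N_i(1-a_{ij}^*)$ and expand by (2). Modulo $\mathcal J$ only the terms with $r=sN_i$ survive. For these, $x_i^{(r)}=X_i^s/s!$ and the scalar in (2) is $(-1)^s$. We obtain the Serre relations of $\mathfrak m$. So $L/\mathcal J$ is an ordinary Hopf algebra, generated by a Lie algebra of primitive elements that is a quotient of $\mathfrak m$. By [24] it is the enveloping algebra of that quotient.

Let $Z\subset D$ be the subalgebra generated by the $z(a)$. It is central, because $[y_i,\mathcal D]\subset t\mathcal D$ and derivations preserve the centre.

On $Q^*\times Q^*$ write $\chi\equiv1+t\kappa\pmod{t^2}$. By (1), $\kappa(\beta,\beta')+\kappa(\beta',\beta)=c\,(\beta,\beta')$ with $c=2/\xi$. We have
$$\Delta X_i=X_i\otimes1+1\otimes X_i+C_i,\qquad C_i\in\mathcal D_+\otimes\mathcal D_+ .\tag5$$
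Suppose that $z\in Z$ and $\Delta z=\sum z'\otimes z''\in Z\otimes Z$. Commute (5) with a lift of $\Delta z$. The term $C_i$ contributes nothing modulo $t$, and we get
$$\Delta(\partial_iz)=(\partial_i\otimes1+1\otimes\partial_i)\Delta z+\sum\Big(\kappa(\alpha_i^*,|z'|)\,z'\otimes y_iz''-\kappa(|z''|,\alpha_i^*)\,z'y_i\otimes z''\Big).\tag6$$
The $y_i$ are primitive in $D$, so induction shows that $\Delta Z\subset Z\otimes Z$.

As $Z$ has no components of degree $\alpha_j$, it is orthogonal to $\mathcal J$. Therefore $\Phi$ factors through $L/\mathcal J$ in its second argument. Also $Z_+^2$ is orthogonal to every $\hat b$, since $\hat b$ is primitive modulo $\mathcal J$.

Let $\tau:Z_+\to(Z_+/Z_+^2)^{\otimes2}$ be the map induced by $\Delta-\Delta^{op}$. Put $\pi_j=\langle\cdot,X_j\rangle$ and $\Gamma_j=(\pi_j\otimes\mathrm{id})\tau$. Then $\pi_j(y_j)\ne0$, $\Gamma_jy_i=0$, and
$$\langle z,[X_j,\hat b]\rangle=-\langle\Gamma_jz,\hat b\rangle .$$
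Formula (6) gives
$$\tau(\partial_iz)=(\partial_i\otimes1+1\otimes\partial_i)\tau(z)+c\,(\alpha_i^*,|z|)(z\otimes y_i-y_i\otimes z),$$
and hence
$$\Gamma_j\partial_iz=\partial_i\Gamma_jz+c\,(\alpha_i^*,|z|)\big(\pi_j(z)y_i-\pi_j(y_i)z\big).$$

Up to the non-zero factor $c_j=c\,\pi_j(y_j)(\alpha_j^*,\alpha_j^*)/2$, this is the recursion satisfied by $[f_j,[e_i,a]]$. So $\Gamma_jz(a)\equiv c_jz([f_j,a])$ modulo $Z_+^2$ when $a$ has length at least two. For such $a$ we conclude that
$$\Phi(a,[e_j,b])=-c_j\Phi([f_j,a],b).$$

Since $\Phi(e_j,e_j)\ne0$, induction on length shows that the left kernel is $\mathfrak r$. By dimension the right kernel, which contains $\mathfrak r$, equals $\mathfrak r$. In particular $\mathfrak m$ embeds in $L/\mathcal J$. $\square$

## 5. Relations of the flat specialisation

Suppose that $A$, and hence $A^*$, is not of finite type. Then there are a subset $\Theta$ of indices and an affine matrix $A'=(a'_{ij})_{i,j\in\Theta}$ with $a_{ij}^*\le a'_{ij}$. This is the usual first step in the classification of Dynkin diagrams [11].

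Let $A'$ have type $X_N^{(r)}$, and let $\delta\in Q^*$ be its least positive imaginary root. The inequalities $a^*_{ij}\le a'_{ij}$ show that $\delta$ is antidominant. They also show that $\mathfrak m$ maps onto the positive part $\mathfrak m'$ of the affine algebra, with $e_j\mapsto0$ for $j\notin\Theta$.

**Theorem 5.1.** *Assume (4). Let $\gamma=m\delta$, where $m$ is any positive multiple of $r$. Then every system of homogeneous defining relations of $D$ in the generators $x_i$ contains a relation of degree $\gamma$. In particular $D$ is not finitely presented, and $\dim S_\gamma>\dim U(\mathfrak g)_\gamma$.*

By the Garland–Lepowsky theorem [10], the homology $H_*(\mathfrak m)$ occurs only in the degrees $\rho-w\rho$. Such a degree $\beta\neq0$ satisfies $(\beta,\beta)=2(\rho,\beta)>0$. Therefore
$$H_p(\mathfrak m)_\gamma=0\quad\text{for all }p.\tag7$$

**Lemma 5.2.** $H_1(\mathfrak m,\mathfrak m)_\gamma\ne0$.

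*Proof.* Realise $\mathfrak m'$ inside a possibly twisted loop algebra $\dot{\mathfrak g}\otimes\mathbb C[s]$, with $s$ of degree $\delta$ [14, Ch. 7–8]. The formula $K(xs^a,ys^b)=\delta_{a+b,m}(x|y)$ defines a symmetric invariant form of degree $\gamma$ on $\mathfrak m'$. It is non-zero because $r$ divides $m$. Pull it back to $\mathfrak m$.

The rest is the standard relation between invariant forms and adjoint homology (cf. [25]). By (7) the Koszul cocycle $K([x,y],z)$ is a coboundary. So for some alternating form $\omega$,
$$K([x,y],z)=\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y).$$
It follows that $K+\omega$ vanishes on all boundaries
$$[x,y]\otimes z-x\otimes[y,z]+y\otimes[x,z].$$
Symmetric tensors are cycles, and on them $K+\omega$ agrees with the non-zero form $K$. $\square$

Let $\mathcal R_D\subset\mathcal R_u\subset T_+^2$ be the ideals of relations of $D$ and $u$, and let $\mathfrak a=\ker(D\to u)$. Put
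$$Y=\operatorname{Tor}_2^u(\mathbb C,\mathbb C)=\mathcal R_u/(T_+\mathcal R_u+\mathcal R_uT_+),\qquad
\bar Y=\mathfrak a/(D_+\mathfrak a+\mathfrak aD_+).$$
There is an exact sequence
$$0\to Y'\to Y\to\bar Y\to0,\tag8$$
in which $Y'$ is the image of $\operatorname{Tor}_2^D(\mathbb C,\mathbb C)=\mathcal R_D/(T_+\mathcal R_D+\mathcal R_DT_+)$.

The algebra $L/\mathcal J=U(\mathfrak m)$ acts on the homology of the normal subalgebra $u$, and $e_i$ acts through the derivation $\partial_i$. Since $\partial_i$ also acts on $D$, the sequence (8) consists of $\mathfrak m$-modules.

**Lemma 5.3.** $H_1(\mathfrak m,Y)_\gamma=0$.

*Proof.* As $L$ is free over $u$, there is a Hochschild–Serre spectral sequence [5, XVI.6]
$$E^2_{ab}=H_a\big(\mathfrak m,\operatorname{Tor}_b^u(\mathbb C,\mathbb C)\big)\Longrightarrow\operatorname{Tor}^L_{a+b}(\mathbb C,\mathbb C).$$
In degree $\gamma$ the row $b=0$ vanishes by (7). The row $b=1$ vanishes too, because $\operatorname{Tor}_1^u$ lives in the degrees $\alpha_i\notin Q^*$. Hence $E^2_{12}=E^\infty_{12}$ in degree $\gamma$. This space is a subquotient of $\operatorname{Tor}_3^L(\mathbb C,\mathbb C)_\gamma$, which is zero by Theorem 3.1. $\square$

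**Lemma 5.4.** $H_1(\mathfrak m,\bar Y)_\gamma\ne0$.

*Proof.* We have $\mathfrak a=(\mathcal D\cap t\mathcal L)/t\mathcal D$. Divide by $t$ and then reduce modulo $t$ and $\mathcal J$. This kills $t\mathcal D_+$, $D_+\mathfrak a$ and $\mathfrak aD_+$. We obtain a map $\bar Y\to U(\mathfrak m)$, which is equivariant for the adjoint action. Composing it with the equivariant PBW projection $U(\mathfrak m)\to\mathfrak m$, we get a module map $\varphi:\bar Y\to\mathfrak m$.

In the opposite direction, $a\mapsto z(a)$ gives a map $\iota:\tilde{\mathfrak m}\to\bar Y$ with $\iota([a,b])=a\cdot\iota(b)$. The ideal $\mathfrak r$ acts trivially on $\bar Y$. So $\iota$ factors through the $\mathfrak m$-module $\hat{\mathfrak m}=\tilde{\mathfrak m}/[\mathfrak r,\tilde{\mathfrak m}]$.

The composite $\varphi\iota$ is the projection $\hat{\mathfrak m}\to\mathfrak m$. Its kernel is the trivial module $H_2(\mathfrak m)$, which vanishes in degree $\gamma$ by (7). Therefore $\varphi\iota$ induces a surjection $H_1(\mathfrak m,\hat{\mathfrak m})_\gamma\to H_1(\mathfrak m,\mathfrak m)_\gamma$. This surjection factors through $H_1(\mathfrak m,\bar Y)_\gamma$, and Lemma 5.2 applies. $\square$

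*Proof of Theorem 5.1.* The sequence (8) gives an exact sequence
$$H_1(\mathfrak m,Y)_\gamma\to H_1(\mathfrak m,\bar Y)_\gamma\to H_0(\mathfrak m,Y')_\gamma .$$
The first term is zero and the second is not. Hence $Y'_\gamma\ne0$, and so $\operatorname{Tor}_2^D(\mathbb C,\mathbb C)_\gamma\ne0$. This is the first assertion.

No Serre relation has degree $\gamma$. So in that degree the Serre ideal lies in $T_+\mathcal R_D+\mathcal R_DT_+$, which is smaller than $\mathcal R_D$. Thus $\dim S_\gamma>\dim D_\gamma=\dim U(\mathfrak g)_\gamma$. $\square$

## 6. Quantification of Kac–Moody algebras

We return to an arbitrary field $\mathbf k$, of characteristic $l\ge0$. Call $q$ *admissible* if (4) holds and
$$N_i>-\langle|s_{jh}|,i\rangle\quad\text{for all }i\text{ and all }j\ne h.$$
For a given $A$ this excludes only finitely many orders of $q$.

In finite type the right-hand sides of these inequalities are at most $2$, except at short roots of multiply laced diagrams, where they are at most $4$. So $q$ is admissible whenever its order $N$ satisfies
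$$N\ge3\ \ (A_n,D_n,E_n);\qquad N\ge5\ \ (B_n,C_n,F_4);\qquad N\ge5,\ N\ne6\ \ (G_2).\tag9$$
For the classical series, (9) is exactly the range of Theorems $A_n$–$D_n$ in [18] with $p_{11}\ne1$.

**Theorem 6.1.** *Let $A$ be an indecomposable symmetrizable generalised Cartan matrix of size at least two. Then the following hold.*

1. *Suppose that $q$ is not a root of unity, or that $A$ is of finite type and $q$ is admissible. Then $\dim U_P^b(\mathfrak g)_\beta=\dim U(\mathfrak g)_\beta$ for all $\beta$. The skew primitive elements of $U_P(\mathfrak g)$ are spanned by the constants $1-g$, the generators $x_i$ and, for finite $N_i$, the powers $x_i^{N_i}$ and, if $l>0$, $x_i^{N_il^e}$.*

2. *Suppose that $A$ is not of finite type and $q$ is any root of unity. Then $U_P(\mathfrak g)$ has a non-zero skew primitive element of mixed degree.*

3. *Suppose in addition that (4) holds. Then $\dim U_P^b(\mathfrak g)_\gamma>\dim U(\mathfrak g)_\gamma$ for each of the infinitely many degrees $\gamma$ of Theorem 5.1.*

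*In particular, for admissible $q$, each of the two conclusions of statement 1 holds if and only if $q$ is not a root of unity or $A$ is of finite type.*

The proof of statement 1 follows the scheme of Gabber and Kac [9]. It combines an $\mathfrak{sl}_2$ argument with a quadratic condition on the degree.

**Lemma 6.2.** *If $q$ is admissible, then the degree of a non-zero homogeneous primitive element of $S$ is either antidominant or not mixed.*

*Proof.* Fix $i$ and use the symmetric normalisation. Let $T'=T/(s_{ij}:j\ne i)$. By elimination and (4), $T'=K\otimes\mathbf k[x_i]$. Here $K$ is the free algebra on the elements
$$(\operatorname{ad}x_i)^{(r)}x_j,\qquad j\ne i,\quad0\le r\le-a_{ij}.$$
It is the algebra of coinvariants of the projection $T'\to\mathbf k[x_i]$.

We recall the adjoint action of Lusztig's divided power form of quantum $\mathfrak{sl}_2$ (see [12, Ch. 8A] and [23, 38.1]). The displayed generators span a direct sum of Weyl modules, and $K$ is the tensor algebra of this sum. The operator $E$ is $\operatorname{ad}x_i$, and an element of degree $\beta$ has weight $\langle\beta,i\rangle$.

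For homogeneous $y\in K$, the element $F^{(m)}y$ is a non-zero scalar multiple of the coefficient $y'$ in the component $x_i^m\otimes y'$ of $\Delta y$. Indeed, this holds over $\mathbb Q(v)$ with a scalar $\pm v^e(1-q_i)^{-m}$, and it specialises because $q_i\ne1$.

Each remaining Serre element $s$ is primitive. So it lies in $K$ and is killed by all $F^{(m)}$, $m>0$. The submodule it generates is therefore spanned by the $E^{(r)}s$ with $r\le-\langle|s|,i\rangle$. By admissibility these $r$ are less than $N_i$, so $E^{(r)}s$ is a multiple of $E^rs$. Consequently the ideal $\mathfrak i\subset K$ generated by all $E^rs$ is stable under all divided powers of $E$ and $F$.

Now $S=(K/\mathfrak i)\otimes\mathbf k[x_i]$, and $K/\mathfrak i$ is a direct sum of finite-dimensional weight modules. A primitive element of mixed degree $\beta$ is coinvariant, so it lies in $K/\mathfrak i$. It is killed by all $F^{(m)}$, $m>0$. Its weight $\langle\beta,i\rangle$ is therefore non-positive. $\square$

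The next lemma is a form of Kharchenko's existence condition for quantum operations [20].

**Lemma 6.3.** *If $S$ has a non-zero primitive element of degree $\beta=\sum m_i\alpha_i$, then*
$$q^{(\beta,\beta)/2-\sum m_id_i}=1 .$$

*Proof.* The braided antipode sends a word $x_{i_1}\cdots x_{i_m}$ to the reversed word multiplied by $(-1)^m\prod_{a<b}\chi(\alpha_{i_a},\alpha_{i_b})$. By (1), its square acts on $S_\beta$ as the displayed scalar. On primitive elements its square is the identity. $\square$

*Proof of Theorem 6.1.* Under the hypotheses of statement 1 the parameter is admissible. By Lemma 6.2, a primitive element of mixed degree must have antidominant degree. In finite type there is no such degree. In general the exponent in Lemma 6.3 is negative for antidominant $\beta$, which forces $q$ to be a root of unity.

So there are no primitive elements of mixed degree, and Lemma 2.1 gives the dimensions. The primitive elements of $\mathbf k[x_i]$ are those listed, by the $q$-binomial formula. This proves statement 1.

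For statement 3 use the triangular normalisation, in which the Serre relations have coefficients in $\mathbb Z[q^{\pm1}]$. Let $\zeta\in\mathbb C$ have the same order as $q$. There is a homomorphism $\mathbb Z[\zeta]\to\mathbf k$ with $\zeta\mapsto q$. Hence $\dim_{\mathbf k}S_\gamma$ is at least the corresponding dimension over $\mathbb C$, and Theorem 5.1 applies.

If (4) holds, statement 2 follows from statement 3 and Lemma 2.1. Suppose instead that $N_i\le-a_{ij}$ for some $i\ne j$. The element $x_i^{N_i}$ is primitive, and $\chi(N_i\alpha_i,\alpha_j)\chi(\alpha_j,N_i\alpha_i)=1$. Therefore
$$x_i^{N_i}x_j-\chi(\alpha_i,\alpha_j)^{N_i}x_jx_i^{N_i}$$
is primitive. It is non-zero in $S$, because no Serre relation has degree $\le N_i\alpha_i+\alpha_j$. $\square$

## 7. Combinatorial rank

Let $\mathcal B=T/\mathcal I$ be the Nichols algebra. Thus $\mathcal I$ is the largest graded biideal of $T$ contained in $T_+^2$. Put $I_0=0$. Let $I_{m+1}/I_m$ be the ideal of $T/I_m$ generated by its homogeneous primitive elements of height at least two.

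The combinatorial rank of the character Hopf algebra $\mathcal B*G$, as defined in [18], is the least $m$ with $I_m=\mathcal I$. It is infinite if there is no such $m$. In type $A_n$, Kharchenko and Andrade Álvarez [21] found the value $\lfloor\log_2n\rfloor+1$. This is the derived length of $\mathfrak m$, so the following bound is attained in that case.

**Theorem 7.1.** *Let $\mathbf k=\mathbb C$, and let $q$ be a root of unity satisfying (4). Then the combinatorial rank of $\mathcal B*G$ is at least the derived length of $\mathfrak m$. It is infinite if $A$ is not of finite type.*

*Proof.* Let $\mathfrak l\subset L$ be the Lie algebra generated by the $X_i$, and let $\mathfrak l^{(m)}$ be its derived series. Denote by $H_m$ the subalgebra of $L$ generated by $u$ and $\mathfrak l^{(m)}$.

By (5), Lemma 4.1 and induction,
$$\Delta b-b\otimes1-1\otimes b\in u\otimes u\qquad(b\in\mathfrak l).$$
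So each $H_m$ is a sub-bialgebra. Moreover, the components of $H_{m+1}$ of height at least two lie in $(H_m)_+^2$.

We claim that $I_m$ is orthogonal to $H_m$ under the pairing $T\times L\to\mathbb C$. This is trivial for $m=0$. Suppose it holds for $m$, and let $p$ be homogeneous of height at least two and primitive modulo $I_m$. Then $p$ is orthogonal to $(H_m)_+^2$, and hence to $H_{m+1}$. The orthogonal complement of the subcoalgebra $H_{m+1}$ is an ideal containing $I_m$. So it contains $I_{m+1}$, and the claim follows.

Suppose that $\mathfrak m^{(m)}\ne0$. Choose $b\in\mathfrak l^{(m)}$ with non-zero image in $\mathfrak m$. By Lemma 4.2 there is an $a$ with $\langle z(a),b\rangle\ne0$. A preimage of $z(a)$ in $T$ belongs to $\mathcal R_u\subset\mathcal I$. By the claim it does not belong to $I_m$. Hence $I_m\ne\mathcal I$.

If $A$ is not of finite type, then $\mathfrak m$ maps onto $\mathfrak m'$. The latter contains $\mathfrak s\otimes s^r\mathbb C[s^r]$ for a simple Lie algebra $\mathfrak s$, so it is not solvable. $\square$

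In particular, the Nichols algebra attached to Example 1 has two generators and infinite combinatorial rank.

## 8. Conclusion

Theorem 6.1 can be restated in terms of the hard super-letters of [18, 19]. Let $\eta(\beta)$ be the number of hard super-letters of constitution $\beta$. Let $\theta(\beta)$ be the number of hard super-letters $[w]$ of finite height $h$ such that $[w]^h$ has constitution $\beta$. Kharchenko's PBW theorem [19] says that $S$ has Hilbert series
$$\prod_\beta(1-e^\beta)^{\theta(\beta)-\eta(\beta)} .\tag{10}$$

**Corollary 8.1.** *In finite type, under (9), there is exactly one hard super-letter for each positive root. There are no others, and all heights are infinite. In infinite type, at a root of unity satisfying (4), we have $\eta(\beta)>\dim\mathfrak g_\beta$ for some $\beta$. In that case the hard super-letters cannot be obtained from any homogeneous basis of $\mathfrak g$ by replacing the Lie operation with the skew commutator.*

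*Proof.* If $\eta(\beta)\le\dim\mathfrak g_\beta$ for all $\beta$, then (10) gives $\dim S_\gamma\le\dim U(\mathfrak g)_\gamma$ for all $\gamma$. So the assertion in infinite type follows from statement 3 of Theorem 6.1.

In finite type, statement 1 and (10) give $\eta(\beta)-\theta(\beta)=\dim\mathfrak g_\beta$. Suppose that $\theta\ne0$, and take $\beta$ of least height with $\theta(\beta)>0$. Then $\beta=h\alpha$, where $\alpha$ is a root and $h$ is a multiple of the order of $q^{(\alpha,\alpha)/2}$. By (9) we have $h\ge3$, and $h\ge5$ if $\alpha$ is short in a multiply laced system. Thus $\beta$ is more than twice as long as a long root.

On the other hand, $\eta(\beta)>0$. The two factors of a hard super-letter are hard [18, Section 4], so $\beta$ is a sum of two roots. This is impossible. $\square$

Several questions remain.

- We do not know whether Theorem 3.1 holds in all homological orders.
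- In indefinite type, we do not know the least degree in which the Serre relations become insufficient.
- When (4) fails, statement 2 of Theorem 6.1 still applies, but the dimensions of $S$ are not determined here.
- When $q$ is not a root of unity, we do not know whether the hard super-letters of an arbitrary Kac–Moody algebra are given by the same words as the Hall–Shirshov basis of $\mathfrak g$.
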